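# On Fibers of Little Julia Sets and the Main Cubioid

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Little Julia Sets
3. Rays to a Little Julia Set
4. Fibers of Little Julia Sets
5. Immediate Renormalization
6. The Main Cubioid

**Abstract.** We show that every little Julia set of a polynomial with connected Julia set has a trivial fiber (see Definition 2.1): the rest of the filled Julia set is cut off by pairs of rays at rational angles which land on the little Julia set. This holds in all degrees, with no restriction on indifferent cycles or on critical recurrence. In particular, every renormalizable polynomial has a periodic cutpoint. This rules out immediately renormalizable cubic polynomials with empty rational lamination, whose existence had been left open by Blokh, Oversteegen and Timorin.

In parameter space, it follows that the Main Cubioid meets each slice of fixed multiplier $\lambda\neq1$ exactly in the topological hull of the closed principal hyperbolic domain. The conjecture that the Main Cubioid equals the closure of this domain is thus reduced to the absence of invariant line fields. We obtain it in the slices of generic multipliers on the unit circle.

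## 1. Introduction

Renormalization of polynomials can be described in two ways. Following Douady and Hubbard [DH], one asks for a polynomial-like restriction of an iterate whose filled Julia set $K^*$ is connected. Alternatively, one cuts the filled Julia set $K$ along periodic and preperiodic pairs of rays and keeps an invariant piece. The usual constructions of renormalizations start from the second description and arrive at the first. Our subject is the converse problem: *is every little Julia set $K^*$ cut out by rational ray pairs?* The difficult case is that of Cremer points and Siegel disks, where it is not clear that any two rays land together.

When $K$ is disconnected and $K^*$ is one of its components, the rays which approach $K^*$ were described by Levin and Przytycki [LP] and by Petersen and Zakeri [PZ]. Levin [Le] extended this description to other renormalizations under an additional hypothesis. It prevents a ray from accumulating both on $K^*$ and away from $K^*$, and it holds for domains made from puzzle pieces. Without such a hypothesis, the problem was open even for cubic polynomials. Blokh, Oversteegen and Timorin [BOT2] studied a hypothetical cubic polynomial with a quadratic-like restriction around a non-repelling fixed point and without periodic cutpoints. They proved that its critical point outside $K^*$ would have to be recurrent.

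We state our answer in terms of the *fibers* of Schleicher [S]. His idea is to fix no puzzle, but to use all rational separations at once and to examine what cannot be separated. One of his results is that hyperbolic components of Multibrot sets have no decorations at irrational angles [S, Theorem 4.1]. We prove the corresponding statement for little Julia sets. The fiber of $K^*$ is always trivial, so each component of $K\setminus K^*$ is attached to $K^*$ at a single periodic or preperiodic point (Theorem 4.2). In particular, the polynomials considered in [BOT2] do not exist.

The proof in [S] rests on Douady's theorem that repelling periodic points are landing points of periodic rays. We need a version of that theorem in which the repelling point is replaced by $K^*$. We obtain it by a device from the proof of Douady's theorem due to Benini and Lyubich [BL], which alternately pulls back a ray and prolongs it by one short segment. The comparison of the resulting rays with the external circle of $K^*$ is in the spirit of [LP] and [Le].

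Our main application concerns the *Main Cubioid* $\mathrm{CU}$. Blokh, Oversteegen, Ptacek and Timorin [BOPT1] introduced this set by dynamical conditions and conjectured that it is the closure of the principal hyperbolic domain of cubic polynomials. Two kinds of counterexamples remained possible after [BOPT2] and [BCOT]: irrational limbs attached to this closure, and holes in it which consist of maps with invariant line fields. We exclude the first kind altogether (Theorem 6.2). Using a rigidity theorem of Drach and Yang [DY], we exclude the second kind for generic multipliers (Corollary 6.3). We do not exclude it for all multipliers, so the full conjecture is not proved here.

Section 2 collects background and defines fibers. In Section 3 we construct the rays which approach a little Julia set, and in Section 4 we prove that its fiber is trivial. Section 5 treats cubic polynomials, where a parabolic fixed point needs an extra argument. Section 6 transfers the results to parameter space.

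## 2. Little Julia Sets

Let $P$ be a monic polynomial of degree $d\ge2$ with connected filled Julia set $K$, and let $J=\partial K$. We write $R_\theta$ for the external ray at angle $\theta\in\mathbb R/\mathbb Z$, and $R_\theta(t)$ for its point at potential $t>0$. With $\sigma\theta=d\theta$, we have
$$P(R_\theta(t))=R_{\sigma\theta}(dt).$$
Parts of a ray will be denoted $R_\theta[t,t']$, $R_\theta(0,t]$ and so on.

We use the following facts from [Mi, §18]. Every ray at a rational angle lands, and periodic rays land at repelling or parabolic periodic points. Every repelling or parabolic periodic point is the landing point of a periodic ray. At a fixed point with multiplier $1$, this ray is fixed.

Intervals $(\alpha,\beta)$ of angles are positively oriented. If two rays $R_\alpha\ne R_\beta$ land at a common point, they form a *ray pair*. The landing point is its *root* and is a cutpoint of $J$. The two rays and the root divide the plane into two domains. The one containing the rays at angles in $(\alpha,\beta)$ is the *wake* $W(\alpha,\beta)$.

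A *little Julia set* is a connected filled Julia set $K^*$ of a polynomial-like restriction of an iterate $P^{\circ r}$, of some degree $k\ge2$. The polynomial is *renormalizable* if it has a little Julia set $K^*\ne K$. The set $K^*$ is full and $\partial K^*\subset J$. Hence a Fatou component which meets $K^*$ is contained in it. Since $P$ and $P^{\circ r}$ have the same rays, we may and do assume in the proofs that $r=1$.

**Definition 2.1 (Fiber of a Little Julia Set).**
*A ray pair at rational angles cuts off a point $z$ from $K^*$ if its root belongs to $K^*$, and one of its two wakes contains $z$ and is disjoint from $K^*$. The fiber of $K^*$ is the set of points of $K$ which are not cut off by any such ray pair. The fiber is trivial if it equals $K^*$.*

By the Straightening Theorem [DH], there is an orientation preserving homeomorphism $h$ near $K^*$ which conjugates $P$ to a monic polynomial $Q$ of degree $k$ with connected Julia set. Let $\Phi_Q$ be the Böttcher map of $Q$, and put $\chi=\Phi_Q\circ h$. For a fixed $\rho>1$ close to $1$, the sets
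$$U_n=K^*\cup\{z:\ 1<|\chi(z)|<\rho^{1/k^n}\},\qquad n\ge0,$$
are Jordan domains with $\overline U_{n+1}\subset U_n$ and $\bigcap U_n=K^*$. Moreover,
$$\chi(P(z))=\chi(z)^k\qquad\text{for } z\in\overline U_1\setminus K^*. \tag{1}$$
In particular, $P\colon U_1\setminus K^*\to U_0\setminus K^*$ is an unbranched covering of degree $k$. We extend $\chi$ from $\overline U_0\setminus K^*$ to a homeomorphism $\mathbb C\setminus K^*\to\mathbb C\setminus\overline{\mathbb D}$.

Two standard observations will be needed.

**Lemma 2.2 (Ray Segments Become Short).**
*The diameter of $R_\theta[t/d,t]$ tends to $0$ as $t\to0$, uniformly in $\theta$.*

PROOF. Along every ray, the hyperbolic metric of $\mathbb C\setminus K$ is $dt/t$, so the segment has hyperbolic length $\log d$. As $t\to0$, the segments approach $J$ uniformly, and the density of the metric tends to infinity uniformly near $J$. □

**Lemma 2.3 (Curves with the Same End).**
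*Let $c$ and $c'$ be curves in $\mathbb C\setminus K^*$ whose images under $\chi$ converge to the same point of the unit circle. Suppose that $c$ lands at $y\in K^*$. If $c'$ lands, or if $\chi\circ c'$ converges non-tangentially, then $c'$ lands at $y$.*

PROOF. The function $\Phi_Q^{-1}$ is bounded and holomorphic near the circle. By Lindelöf's theorem [Po], a limit of such a function along a curve ending at a boundary point is also its non-tangential limit there. Apply this and then the homeomorphism $h^{-1}$. □

## 3. Rays to a Little Julia Set

A given ray might enter and leave $U_1$ infinitely often, and we will not try to control it. Instead we construct rays which stay in $\overline U_1$, and we show that there are enough of them to surround $K^*$.

Let $\delta>0$ be the distance between $\overline U_2$ and $\mathbb C\setminus U_1$. Since $\partial K^*\subset J$, the set $U_2$ contains escaping points of arbitrarily small potential. Fix one of them, $z_0$, whose potential $t_0$ is so small that all segments $R_\theta[t_0/d,t_0]$ have diameter less than $\delta$. This is possible by Lemma 2.2. Then, for every angle $\theta$,
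$$R_\theta[t_0/d,t_0]\cap\overline U_2\neq\emptyset\quad\Longrightarrow\quad R_\theta[t_0/d,t_0]\subset U_1. \tag{2}$$

**Lemma 3.1 (Pulling Back and Prolonging).**
*Let $0\le t<t_0$ and suppose that $R_\theta(t,t_0]\subset\overline U_1$. Then exactly $k$ of the angles $\theta'$ with $\sigma\theta'=\theta$ satisfy $R_{\theta'}(t/d,t_0/d]\subset\overline U_1$. Each of them satisfies*
$$R_{\theta'}(t/d,t_0]\subset\overline U_1 .$$

PROOF. The arc $R_\theta(t,t_0]$ lies in $\overline U_1\setminus K^*$. By (1), its preimage in $\overline U_1$ consists of $k$ disjoint arcs, all contained in $\overline U_2$. Each of them has the form $R_{\theta'}(t/d,t_0/d]$ with $\sigma\theta'=\theta$. In particular $R_{\theta'}(t_0/d)\in\overline U_2$, so (2) gives $R_{\theta'}[t_0/d,t_0]\subset U_1$. □

Now define
$$\Theta=\{\theta:\ R_{\sigma^n\theta}(0,t_0]\subset\overline U_1\ \text{ for all } n\ge0\}.$$
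This set is compact and $\sigma(\Theta)\subset\Theta$.

**Proposition 3.2 (Rays Surround the Little Julia Set).**
*The set $\Theta$ is non-empty and has the following properties.*

1. *As $t\to0$, the distance from $R_\theta(t)$ to $K^*$ tends to $0$, uniformly in $\theta\in\Theta$.*
2. *As $t\to0$, the point $\chi(R_\theta(t))$ converges to a point $\xi(\theta)$ of the unit circle, non-tangentially and uniformly in $\theta\in\Theta$. The map $\xi$ is continuous and $\xi(\sigma\theta)=\xi(\theta)^k$.*
3. *If $\theta\in\Theta$ and $w^k=\xi(\theta)$, there is exactly one $\theta'\in\Theta$ with $\sigma\theta'=\theta$ and $\xi(\theta')=w$.*
4. *The map $\xi$ is onto the unit circle.*

REMARK. The rays at angles in $\Theta$ need not land in the dynamic plane. The second statement concerns only their images under $\chi$.

PROOF. Let $\theta_1$ be the angle of $z_0$. By (2), we have $R_{\theta_1}[t_0/d,t_0]\subset U_1$. Lemma 3.1 inductively gives angles $\theta_n$ with
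$$\sigma\theta_{n+1}=\theta_n,\qquad R_{\theta_n}(t_0/d^n,t_0]\subset\overline U_1 .$$
Let $\theta$ be the limit of a subsequence $\theta_{n_i}$. For every $j\geq0$, the angles $\theta_{n_i-j}$ converge to $\sigma^j\theta$. Hence $R_{\sigma^j\theta}(0,t_0]\subset\overline U_1$, and $\theta\in\Theta$.

Let $\theta\in\Theta$ and $t\le t_0/d^n$. Then $R_\theta(t)$ and its first $n$ images belong to $\overline U_1$. By (1), it follows that $R_\theta(t)\in\overline U_{n+1}$. This proves the first statement.

The map $(\theta,t)\mapsto\chi(R_\theta(t))$ is continuous on the compact set $\Theta\times[t_0/d,t_0]$, with values outside $\overline{\mathbb D}$. Hence there are constants $c,C>0$ such that, on each segment $R_\theta[t_0/d,t_0]$ with $\theta\in\Theta$, we have $\log|\chi|\ge c$, and a continuous branch of $\arg\chi$ oscillates by at most $C$.

The iterate $P^{\circ n}$ maps $R_\theta[t_0/d^{n+1},t_0/d^n]$ onto one of these segments, and (1) applies at every step. On $R_\theta[t_0/d^{n+1},t_0/d^n]$ we therefore have
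$$ck^{-n}\le\log|\chi|\le k^{-n}\log\rho ,$$
and $\arg\chi$ oscillates by at most $Ck^{-n}$. Summing over $n$ shows that $\chi(R_\theta(t))$ converges uniformly and non-tangentially. The limit is continuous in $\theta$, and (1) gives the functional equation. This proves the second statement.

Apply Lemma 3.1 with $t=0$ to an angle $\theta\in\Theta$. It shows that $\theta$ has exactly $k$ preimages in $\Theta$. Under $\chi$, the ends of the corresponding rays become the $k$ lifts, by $w\mapsto w^k$, of a curve ending at $\xi(\theta)$. These lifts end at the $k$ different roots of $\xi(\theta)$, which proves the third statement.

Finally, $\xi(\Theta)$ is compact, non-empty, and contains all $k$-th roots of each of its points. So it is the whole circle. □

## 4. Fibers of Little Julia Sets

A component of $(\mathbb R/\mathbb Z)\setminus\Theta$ will be called a *gap*. For $\theta\in\Theta$, let $\gamma_\theta$ be the closure of $\chi(R_\theta)$ in the sphere. It is an arc from $\xi(\theta)$ to $\infty$, and two such arcs can meet only at their endpoints. Since $\xi$ is onto, the two endpoints of a gap are different.

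**Lemma 4.1 (Gaps Are Eventually Periodic).**
*If $(\alpha,\beta)$ is a gap, then $\xi(\alpha)=\xi(\beta)$, and $(\sigma\alpha,\sigma\beta)$ is again a gap. Under this map, every gap is eventually periodic, and there are only finitely many periodic gaps.*

REMARK. The essential point is that $\sigma\alpha\ne\sigma\beta$. If the two endpoints of a gap had the same image, this gap could belong to a decoration at an irrational angle.

PROOF. Suppose that $\xi(\alpha)\neq\xi(\beta)$. Then $\gamma_\alpha\cup\gamma_\beta$ divides the exterior of $\overline{\mathbb D}$ into two Jordan domains, each bordering an open arc of the circle. One of them contains the images of the rays at angles in $(\alpha,\beta)$, and the other contains those at angles in $(\beta,\alpha)$. A point on the open arc bordering the first domain has the form $\xi(\theta)$ with $\theta\in\Theta$. The arc $\gamma_\theta$ then runs in the first domain, so $\theta\in(\alpha,\beta)$. This is a contradiction.

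Thus $\gamma_\alpha\cup\gamma_\beta$ is a Jordan curve which meets $\overline{\mathbb D}$ only at $\xi(\alpha)$. Let $D(\alpha,\beta)$ be its complementary domain which does not contain $\mathbb D$. Any $\theta\in\Theta$ with $\xi(\theta)\ne\xi(\alpha)$ lies in $(\beta,\alpha)$, and $\gamma_\theta$ runs on the side of $\mathbb D$. Therefore $D(\alpha,\beta)$ contains the images of the rays at angles in $(\alpha,\beta)$. It lies to the left of $\gamma_\alpha$ when this arc is oriented towards $\infty$.

By Proposition 3.2(3), we have $\sigma\alpha\ne\sigma\beta$. Hence $\gamma_{\sigma\alpha}\cup\gamma_{\sigma\beta}$ is also a Jordan curve. Let $D'$ be its complementary domain which does not contain $\mathbb D$. Near $\xi(\alpha)$, the map $w\mapsto w^k$ is an orientation preserving homeomorphism. It preserves the circle and sends the ends of $\gamma_\alpha,\gamma_\beta$ to those of $\gamma_{\sigma\alpha},\gamma_{\sigma\beta}$. So it sends the corner of $D(\alpha,\beta)$ to the corner of $D'$. In particular, $D'$ lies to the left of $\gamma_{\sigma\alpha}$ and contains the images of the rays at angles in $(\sigma\alpha,\sigma\beta)$.

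If this interval contained some $\theta\in\Theta$, then $\gamma_\theta$ would run in $D'$ and end at $\xi(\alpha)^k$. Proposition 3.2(3) would give $\theta'\in\Theta$ such that $\gamma_{\theta'}$ runs in $D(\alpha,\beta)$, which is impossible. Hence $(\sigma\alpha,\sigma\beta)$ is a gap.

A gap of length $\ell<1/d$ maps to a gap of length $d\ell$. The orbit of every gap therefore contains infinitely many terms of length at least $1/d$. There are at most $d$ gaps of such length, and the remaining claims follow. □

The next theorem is our main result. Under the additional hypothesis mentioned in the introduction, its statement about components of $K\setminus K^*$ is due to Levin [Le].

**Theorem 4.2 (Little Julia Sets Have Trivial Fibers).**
*Let $P$ be a polynomial with connected filled Julia set $K$, and let $K^*$ be any little Julia set of $P$. Then the fiber of $K^*$ is trivial. More precisely:*

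1. *For every gap $(\alpha,\beta)$, the angles $\alpha$ and $\beta$ are rational, and $R_\alpha,R_\beta$ form a ray pair with root in $K^*$.*
2. *The wakes $W(\alpha,\beta)$ of the gaps are pairwise disjoint, avoid $K^*$, and cover $K\setminus K^*$.*
3. *The closure of each component of $K\setminus K^*$ meets $K^*$ in exactly one point. All these points eventually map to finitely many repelling or parabolic cycles.*

PROOF. Let $(\alpha,\beta)$ be a gap. By Lemma 4.1, the angles $\alpha,\beta$ are rational, so both rays land. The landing points belong to $K^*$ by Proposition 3.2(1). Since $\xi(\alpha)=\xi(\beta)$, they coincide by Lemma 2.3. Call this root $x$.

Next we show that $W=W(\alpha,\beta)$ avoids $K^*$. Otherwise, take a path in $W$ which starts on a ray at an angle in $(\alpha,\beta)$ and stops at its first point $y$ in $K^*$. Before reaching $y$, it avoids $K^*\cup R_\alpha\cup R_\beta$, so its image under $\chi$ stays in $D(\alpha,\beta)$. This image tends to the unit circle, which meets the closure of $D(\alpha,\beta)$ only at $\xi(\alpha)$. Lemma 2.3 gives $y=x$, although $y\in W$ and $x\notin W$. This is a contradiction.

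Consider
$$\Gamma=K^*\cup\bigcup_{\theta\in\Theta}R_\theta .$$
This set is closed, by compactness of $\Theta$ and Proposition 3.2(1). The wake of each gap is disjoint from $\Gamma$ and has its boundary in $\Gamma$. So it is a component of $\mathbb C\setminus\Gamma$. Different gaps give different components, because the wakes contain different rays.

Now let $z\in K\setminus K^*$, and let $O$ be the component of $\mathbb C\setminus\Gamma$ containing $z$. If $O\subset K$, then $O$ is bounded and $\partial O\subset K\cap\Gamma=K^*$. This is impossible because $K^*$ is full. Hence $O$ contains an escaping point. The angle of this point lies in a gap, so $O$ is the wake of that gap. This proves the second statement and the triviality of the fiber.

Each component of $K\setminus K^*$ lies in one wake, so its closure can meet $K^*$ only at the root. It does meet $K^*$, since $K$ is a continuum. Finally, every root eventually maps to the root of one of the finitely many periodic gaps. Such a root is the landing point of a periodic ray, so it is repelling or parabolic. □

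**Corollary 4.3 (Renormalization Forces Periodic Cutpoints).**
*Every little Julia set $K^*\ne K$ contains the root of a periodic ray pair. Consequently, a polynomial whose Julia set is connected and has no periodic cutpoints is not renormalizable.*

PROOF. Since $K\setminus K^*$ is non-empty, there is a gap. By Lemma 4.1, there is a periodic gap. □

The following consequence also appears in [Le], again under the additional hypothesis.

**Corollary 4.4 (Accessible Points Are Landing Points).**
*Every point of $K^*$ which is accessible from $\mathbb C\setminus K^*$ is the landing point of an external ray of $P$.*

PROOF. If a curve in $\mathbb C\setminus K^*$ lands at $y\in K^*$, then its image under $\chi$ ends at a point $w$ of the circle [Mi, §17]. Choose $\theta\in\Theta$ with $\xi(\theta)=w$. By Proposition 3.2(2) and Lemma 2.3, the ray $R_\theta$ lands at $y$. □

As in [S], triviality of the fiber also gives information about local connectivity.

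**Corollary 4.5 (Local Connectivity Along a Little Julia Set).**
*Suppose that $K^*$ is locally connected. Then for every $\varepsilon>0$, only finitely many gaps have $\operatorname{diam}(K\cap W(\alpha,\beta))>\varepsilon$. Moreover, $K$ is locally connected at every point of $K^*$ which is not the root of a gap.*

PROOF. By Carathéodory's theorem, $\chi^{-1}$ extends continuously to the circle. By Proposition 3.2(2), the diameters of the tails $R_\theta(0,t]$ therefore tend to $0$ with $t$, uniformly in $\theta\in\Theta$. The set $K\cap W(\alpha,\beta)$ is surrounded by two such tails, their root, and the arc of the equipotential $t$ with angles in $[\alpha,\beta]$. For fixed $t$, this arc is short for all but finitely many gaps. This proves the first claim.

Let $z\in K^*$ not be a root, and let $N$ be a connected neighborhood of $z$ in $K^*$. Add to $N$ all sets $K\cap W(\alpha,\beta)$ whose roots are in $N$. The result is connected, since each of these sets together with its root is connected. By the first claim, it is a neighborhood of $z$ in $K$, and its diameter tends to $0$ with that of $N$. □

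## 5. Immediate Renormalization

We now turn to the cubic polynomials
$$f_{\lambda,b}(z)=\lambda z+bz^2+z^3,\qquad |\lambda|\le1 .$$
Following [BOPT2], such a map $f$ is *immediately renormalizable* if $f$ itself has a quadratic-like restriction whose domain contains $0$. The filled Julia set $K^*$ of this restriction is connected, because it contains a non-repelling fixed point. It contains one critical point $\omega_1$ of $f$. The other critical point $\omega_2$ lies outside $K^*$.

Corollary 4.3 already shows that such a map has a periodic cutpoint if its Julia set is connected, which answers the question left open in [BOT2]. For parameter space we need slightly more, because this cutpoint could be the parabolic point $0$.

We will use the separation theorem of Goldberg and Milnor [GM, Theorem 3.3]. For a polynomial with connected Julia set, the fixed rays and their landing points divide the plane into *basic regions*. Each basic region contains either a fixed point at which no fixed ray lands, or an invariant immediate parabolic basin.

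**Theorem 5.1 (Immediately Renormalizable Cubic Polynomials).**
*Suppose that $f=f_{\lambda,b}$ is immediately renormalizable and has connected Julia set. Then $f$ has a repelling periodic cutpoint, or a non-repelling periodic point other than $0$ whose multiplier is different from $1$.*

REMARK. If $\lambda$ is not a root of unity, the proof produces a repelling periodic cutpoint on $K^*$.

PROOF. Since the quadratic-like map has smaller degree than $f$, we have $K^*\ne K$. Let $(\alpha_j,\beta_j)$, $j\in\mathbb Z/q\mathbb Z$, be a cycle of gaps, with lengths $\ell_j$ and wakes $W_j$. If the roots are repelling, we are done. Otherwise they are parabolic. A quadratic-like map has at most one non-repelling cycle, so all the roots equal $0$.

The map $f$ is an orientation preserving homeomorphism near $0$, so it sends the corner of $W_j$ at $0$ to the corner of $W_{j+1}$. Let $Y_j\subset W_j$ be the component of $f^{-1}(W_{j+1})$ containing the former corner. It contains the rays at angles in the two intervals
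$$(\alpha_j,\ \alpha_j+\ell_{j+1}/3)\qquad\text{and}\qquad(\beta_j-\ell_{j+1}/3,\ \beta_j). \tag{3}$$
If $Y_j$ contains no critical point, it maps conformally onto $W_{j+1}$. Then the two intervals coincide and $\ell_{j+1}=3\ell_j$. This cannot hold for all $j$. The wakes are disjoint and avoid $\omega_1$, so exactly one $Y_j$ contains a critical point, and this point is $\omega_2$. We may assume that it is $Y_0$.

Now $f\colon Y_0\to W_1$ has degree two. The intervals (3) for $j=0$ are different, since otherwise all lengths in the cycle would be tripled. They therefore contain the angles of all rays in $Y_0$. The map $\sigma^q$ sends each of them affinely onto $(\alpha_0,\beta_0)$, with slope $3^q$, and fixes the endpoint $\alpha_0$ or $\beta_0$ respectively. Consequently,

> $Y_0$ contains no ray which is fixed by $F=f^{\circ q}$.

The wake $W_0$ is bounded by fixed rays of $F$, so it contains a basic region of $F$. Suppose first that this region contains an $F$-invariant immediate parabolic basin $B$. The cycle of $B$ under $f$ contains a critical point. This cannot be $\omega_1$, because then the entire cycle would lie in $K^*$. So some basin $B'$ in the cycle contains $\omega_2$, and $B'\subset Y_0$.

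Let $y'$ be the parabolic point of $B'$. It is not $0$, because the immediate basins at $0$ lie in $K^*$. It is not on $\partial Y_0$ either, since all points of $K\cap\partial Y_0$ map to $0$ and $y'$ is periodic. Thus $y'\in Y_0$. As $F'(y')=1$, a fixed ray of $F$ lands at $y'$, and this ray lies in $Y_0$. This is a contradiction.

Hence $W_0$ contains a fixed point $y$ of $F$ at which no fixed ray of $F$ lands. In particular $y\ne0$. If $y$ is repelling, a periodic ray lands there, and its image under $F$ is a second ray landing there. So $y$ is a cutpoint. If $y$ is non-repelling, then $F'(y)\neq1$, and the multiplier of $y$ under $f$ is different from $1$. □

## 6. The Main Cubioid

We write $[f]$ for the affine conjugacy class of a cubic polynomial. The *principal hyperbolic domain* $\mathrm{PHD}$ consists of the classes for which both critical points lie in the immediate basin of one attracting fixed point. The following definition is from [BOPT1].

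**Definition 6.1 (Main Cubioid).**
*The Main Cubioid $\mathrm{CU}$ is the set of classes of cubic polynomials with connected Julia set which have a non-repelling fixed point, have no repelling periodic cutpoints, and whose non-repelling periodic points all have multiplier $1$, with the possible exception of one fixed point.*

It is shown in [BOPT1] that $\overline{\mathrm{PHD}}\subset\mathrm{CU}$, and equality is conjectured. For $|\lambda|\le1$, put
$$\mathcal P_\lambda=\{b\in\mathbb C:[f_{\lambda,b}]\in\overline{\mathrm{PHD}}\},\qquad \mathcal{CU}_\lambda=\{b\in\mathbb C:[f_{\lambda,b}]\in\mathrm{CU}\}.$$
The bounded components of $\mathbb C\setminus\mathcal P_\lambda$ will be called *holes*. The *topological hull* $\mathrm{TH}(\mathcal P_\lambda)$ is the union of $\mathcal P_\lambda$ and its holes. We need three known results.

- **(A)** $\mathrm{TH}(\mathcal P_\lambda)\subset\mathcal{CU}_\lambda$ [BOPT2, Lemma 1.4].
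- **(B)** If $b\notin\mathrm{TH}(\mathcal P_\lambda)$, then $f_{\lambda,b}$ is immediately renormalizable [BOPT2, Theorem C].
- **(C)** If $b$ lies in a hole, then the Julia set of $f_{\lambda,b}$ has positive area and carries an invariant line field. Indeed, by [BOPT2, Theorem 1.6], every hole is either of this type or of Siegel capture type, and the latter is excluded in [BCOT].

The part of the connectedness locus outside $\mathcal{CU}_\lambda$ was described in terms of wakes and limbs in [BOT1]. What remained possible was that $\mathcal{CU}_\lambda$ itself contains parameters outside $\mathrm{TH}(\mathcal P_\lambda)$. These would be the analog of the irrational decorations excluded for Multibrot sets in [S].

**Theorem 6.2 (The Main Cubioid Has No Ghost Limbs).**
*For every $\lambda\ne1$ with $|\lambda|\le1$,*
$$\mathcal{CU}_\lambda=\mathrm{TH}(\mathcal P_\lambda).$$
*Every class in $\mathrm{CU}\setminus\overline{\mathrm{PHD}}$ is represented by a parameter in a hole, and so its Julia set carries an invariant line field. In particular, if cubic polynomials have no invariant line fields on their Julia sets, then $\mathrm{CU}=\overline{\mathrm{PHD}}$.*

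REMARK. Together with (A), the second statement shows that the conjecture $\mathrm{CU}=\overline{\mathrm{PHD}}$ is equivalent to the absence of holes.

PROOF. Suppose that $[f_{\lambda,b}]\in\mathrm{CU}$ and that all non-repelling periodic points other than $0$ have multiplier $1$. By Theorem 5.1, the map $f_{\lambda,b}$ is not immediately renormalizable. By (B), it follows that $b\in\mathrm{TH}(\mathcal P_\lambda)$.

If $\lambda\ne1$, this argument applies to every $b\in\mathcal{CU}_\lambda$, because $0$ is the exceptional fixed point in Definition 6.1. Together with (A), this proves the first statement.

Now take any class in $\mathrm{CU}$. If it has a non-repelling fixed point with multiplier different from $1$, place that point at $0$. Otherwise, place any non-repelling fixed point at $0$. The first paragraph applies to the resulting map $f_{\lambda,b}$. If the class is not in $\overline{\mathrm{PHD}}$, then $b$ lies in a hole, and (C) completes the proof. □

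For the last result we use a theorem from a recent preprint of Drach and Yang [DY]: a non-renormalizable polynomial with a Siegel disk whose rotation number is of bounded type carries no invariant line field on its Julia set. None of the preceding results depends on it.

**Corollary 6.3 (The Conjecture Holds for Generic Multipliers).**
*We have $\mathcal{CU}_\lambda=\mathcal P_\lambda$ whenever $\lambda=e^{2\pi i\tau}$ with $\tau$ an irrational number of bounded type. The same equality holds for a residual set of $\lambda$ on the unit circle.*

REMARK. A generic $\lambda$ is a Cremer multiplier. For these we obtain the absence of holes without proving anything about line fields of Cremer polynomials.

PROOF. By Theorem 6.2, it suffices to show that there are no holes for the multipliers in question.

Let $\tau$ be of bounded type. For large $|b|$, one critical point of $f_{\lambda,b}$ escapes, so $0$ is the only non-repelling periodic point by the Fatou–Shishikura inequality. For each $n$, the algebraic set of $b$ for which $f_{\lambda,b}^{\circ n}$ has a fixed point with multiplier $1$ is therefore finite. A hole would thus contain a parameter $b$ without parabolic cycles.

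By (A), this map $f_{\lambda,b}$ has no repelling periodic cutpoints. It then has no periodic ray pairs at all, so it is not renormalizable by Corollary 4.3. It has a Siegel disk of bounded type at $0$. By [DY], it carries no invariant line field, contradicting (C). Hence there are no holes when $\tau$ is of bounded type.

For $b\in\mathbb Q+i\mathbb Q$, consider the following subsets of the unit circle:
$$O_b=\{\lambda: b\notin\mathcal P_\lambda\},\qquad O_b'=\{\lambda: b\notin\mathrm{TH}(\mathcal P_\lambda)\}.$$
The set $O_b$ is open because $\overline{\mathrm{PHD}}$ is closed. The set $O'_b$ is open as well. To see this, choose a disk which contains all the sets $\mathcal P_\lambda$ with $|\lambda|=1$. If $\lambda\in O'_b$, a compact path joins $b$ to the exterior of this disk while avoiding $\mathcal P_\lambda$. The same path avoids $\mathcal P_{\lambda'}$ for all $\lambda'$ close to $\lambda$.

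Thus $O_b\setminus O'_b$ is relatively closed in the open set $O_b$. It contains no multiplier of bounded type, so it is nowhere dense. Every hole contains some $b\in\mathbb Q+i\mathbb Q$. The multipliers for which there is a hole therefore lie in the meager set $\bigcup_b(O_b\setminus O_b')$. □

## References

**[BL]** A. M. Benini and M. Lyubich, *Repelling periodic points and landing of rays for post-singularly bounded exponential maps.* Ann. Inst. Fourier **64** (2014).

**[BCOT]** A. Blokh, A. Chéritat, L. Oversteegen and V. Timorin, *Location of Siegel capture polynomials in parameter spaces.* Nonlinearity **34** (2021).

**[BOPT1]** A. Blokh, L. Oversteegen, R. Ptacek and V. Timorin, *The main cubioid.* Nonlinearity **27** (2014).

**[BOPT2]** A. Blokh, L. Oversteegen, R. Ptacek and V. Timorin, *Quadratic-like dynamics of cubic polynomials.* Comm. Math. Phys. **341** (2016). Numbering as in arXiv:1305.5799.

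**[BOT1]** A. Blokh, L. Oversteegen and V. Timorin, *Slices of the parameter space of cubic polynomials.* Trans. Amer. Math. Soc. **375** (2022).

**[BOT2]** A. Blokh, L. Oversteegen and V. Timorin, *Immediate renormalization of cubic complex polynomials with empty rational lamination.* Moscow Math. J. **23** (2023).

**[DH]** A. Douady and J. H. Hubbard, *On the dynamics of polynomial-like mappings.* Ann. Sci. École Norm. Sup. **18** (1985).

**[DY]** K. Drach and J. Yang, *Rigidity of bounded-type Siegel polynomials.* Preprint, arXiv:2511.21246.

**[GM]** L. Goldberg and J. Milnor, *Fixed points of polynomial maps. Part II: Fixed point portraits.* Ann. Sci. École Norm. Sup. **26** (1993).

**[Le]** G. Levin, *Rays to renormalizations.* Bull. Pol. Acad. Sci. Math. **68** (2020).

**[LP]** G. Levin and F. Przytycki, *External rays to periodic points.* Israel J. Math. **94** (1996).

**[Mi]** J. Milnor, *Dynamics in One Complex Variable*, third edition. Princeton University Press, 2006.

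**[PZ]** C. L. Petersen and S. Zakeri, *On the correspondence of external rays under renormalization.* J. London Math. Soc. (2022).

**[Po]** Ch. Pommerenke, *Boundary Behaviour of Conformal Maps.* Springer, 1992.

**[S]** D. Schleicher, *On fibers and local connectivity of Mandelbrot and Multibrot sets.* Stony Brook IMS Preprint 1998/13a, arXiv:math/9902155.
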